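# How Much Does the Decision Context Protect against Reverse Causality?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision makers who misread the direction of causality also generate the data they misread. Spiegler (2022, 2025) showed that this feedback can protect them, under restrictions on preferences or on the data-generating process. Working in the binary-action model of the second paper, I determine how much protection survives when preferences, covariates and outcomes have an arbitrary joint distribution. For nested sets of control variables, I characterize the equilibrium joint distributions of preferences and actions, and derive the exact worst-case welfare loss. It can greatly exceed the known bound, but it stays below $0.318$ on a scale where an outside observer can lose $1$. If everyone also treats one consequence of the outcome as its cause, the worst case tends to $1$ as the number of types grows. For arbitrary sets of controls, I prove a trichotomy: a simple graph determines whether the worst-case loss vanishes with preference heterogeneity, stays bounded away from both $0$ and $1$, or equals $1$.

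## 1 Introduction

People with good prospects often behave differently from people with bad ones. Someone who sees the resulting correlation may conclude that the behavior produces the prospects, and imitate it. But each imitator adds an observation in which the behavior appears without the prospects. The error therefore erodes its own evidence. How far can it spread?

Take the parenting story with which Spiegler (2022) motivates the study of reverse causality. A child's temperament $y$ affects the parent's inclination $t$ toward some parenting style $a$. The parent also observes background characteristics $x$. A further variable $w$, such as the child's relations at school, is a consequence of temperament. The parent reverses the arrows, and regards both $a$ and $w$ as causes of $y$:

$$
\begin{array}{ccccc}
x&\rightarrow&y&\rightarrow&w\\
\downarrow&&\downarrow&&\\
a&\leftarrow&t&&
\end{array}
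\qquad\qquad
\begin{array}{ccc}
x&\rightarrow&w\\
\downarrow&\searrow&\downarrow\\
a&\rightarrow&y
\end{array}
$$

*Figure 1: A true model (left) and a subjective model (right).*

Spiegler (2022) asks whether such errors are less costly for an "actor", whose choices shape the data, than for a "spectator". He shows in a four-variable quadratic-normal model that they can be. He also cautions that Gaussian environments may be unusually forgiving.

Spiegler (2025) turns the question into a worst-case problem. Different types of decision maker (DM) use different controls, and all of them learn from the same endogenous data. When preferences are homogeneous and the types are suitably ordered, equilibrium eliminates the loss. However, homogeneity removes the channel $y\rightarrow t\rightarrow a$ in Figure 1. For heterogeneous preferences, he bounds the loss by $\gamma(1-\gamma)$, where $\gamma=\Pr(t=1)$. This bound assumes that controls are nested, that $y$ is independent of $x$ given $t$, and that nobody adjusts for a variable like $w$. He also shows that non-nested controls can produce the maximal loss of $1$. (My account of that paper follows its May 2023 arXiv version.)

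This leaves open whether ordered types enjoy *any* protection in a general environment. I answer the question for every space of types, with no restriction on the joint distribution of preferences, covariates and outcomes.

Proposition 1 solves the nested case exactly. With $n$ types who only condition on their controls, and $\gamma\le\frac12$, the worst-case loss is

$$
\max_{0<g\le\gamma}\ \frac{1-g}{1+n(g^{-1/n}-1)}.
$$

As $n$ grows, this increases to $\max_{0<g\le\gamma}(1-g)/(1+\ln(1/g))$, which is below $0.318$. Thus the decision context protects the population in every environment. Yet the bound $\gamma(1-\gamma)$ fails badly, because the mistakes of one type become evidence for the next. If everyone also adjusts for a single variable like $w$, the worst case becomes $\max_{0<g\le\gamma}(1-g)g^{1/n}$, which tends to $1$.

Proposition 2 classifies all type spaces. Draw an arrow from one type to another if the first fails to control for something on which the second conditions. The worst-case loss is below $1$ if and only if this graph is acyclic. It vanishes with $\gamma$ if and only if every arrow points to a better-informed type. In that case it has order $\gamma^{1/L}$, where $L$ is the number of types on the longest path.

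The model, the idea of arranging types in layers, and the construction I use for cyclic graphs come from Spiegler (2025). The equilibrium approach goes back to Esponda (2008), Spiegler (2016) and Esponda and Pouzo (2016). Eliaz et al. (2021) study worst cases with exogenous data. The main new device here is to represent the population's action as the last of a sequence of revisions of $t$, and to find quantities whose growth along this sequence is limited by equilibrium.

## 2 The Model

A *state* is $\omega=(t,x,y)$. Here $t\in\{0,1\}$ is the DM's preferred action, $x=(x_1,\dots,x_K)$ is a list of covariates, and $y\in[0,1]$ is an outcome. An *environment* is any finitely supported distribution $p$ over states. Let $\gamma=p(t=1)$. Only $E(y\mid t,x)$ will matter, so all results also hold if $y$ must be binary.

The DM chooses $a\in\{0,1\}$ and receives $y-c\cdot\mathbf 1[a\ne t]$, where $c\in(0,1)$. His action does not affect the state. Section 4 relaxes this assumption.

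There is a set of types $N=\{1,\dots,n\}$. The DM's type is drawn independently of $\omega$, according to $\lambda\in\Delta(N)$. Type $i$ is described by two sets $C_i\subseteq D_i\subseteq\{1,\dots,K\}$. He *controls* for the variables in $D_i$. He observes $x_{C_i}$ before acting and *conditions* on it, whereas he *adjusts* for the remaining variables in $D_i$ by averaging over them. He knows his own $t$, but has no data about other people's preferences. An *$i$-cell* is a positive-probability event that fixes $x_{C_i}$. A *$D_i$-cell* is defined in the same way for $x_{D_i}$.

A strategy for type $i$ consists of two error probabilities, both functions of $x_{C_i}$:

$$
u_i=\Pr(a=1\mid t=0,x_{C_i},i),\qquad d_i=\Pr(a=0\mid t=1,x_{C_i},i).
$$

The data pool all types, so that

$$
\Pr(a=1\mid\omega)=\sum_i\lambda_i\,[u_i+(1-u_i-d_i)t].\tag{1}
$$

For a binary variable $b$ and an event $H$, write

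$$
\delta(b\mid H)=E(y\mid b=1,H)-E(y\mid b=0,H),
$$

with $\delta(b\mid H)=0$ if $b$ is constant on $H$. Type $i$ estimates the causal effect of his action to be

$$
\Delta_i=E\big[\delta(a\mid x_{D_i})\mid x_{C_i}\big].\tag{2}
$$

This is the estimate obtained by fitting the subjective graph in Figure 1 to the data, with $x_{C_i}$ in the role of $x$ and $x_{D_i\setminus C_i}$ in the role of $w$.

An *$\varepsilon$-equilibrium* is a strategy profile with $u_i,d_i>0$ and $u_i+d_i\le1$, in which every subjectively suboptimal action has probability at most $\varepsilon$. In particular,

$$
u_i>\varepsilon\ \Rightarrow\ \Delta_i\ge c,\qquad d_i>\varepsilon\ \Rightarrow\ \Delta_i\le-c.\tag{3}
$$

An *equilibrium* is a limit of $\varepsilon$-equilibria as $\varepsilon\to0$.

*The rational and spectator benchmarks*

A rational DM plays $a=t$. The *welfare loss* is therefore $c\Pr(a\ne t)$. For a given type space, let $W(\gamma)$ be the supremum of this loss over all $c$, all $\lambda$, all environments with $p(t=1)=\gamma$, and all equilibria. Exchanging the labels $0$ and $1$ for both $a$ and $t$ maps each equilibrium to a *mirror image*. Hence $W(\gamma)=W(1-\gamma)$, and I take $\gamma\in(0,\frac12]$ when stating results about $W$.

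A spectator is a type with $\lambda_i=0$. His loss can be close to $1$. For instance, let $x_1=t=y$, and suppose that the actors condition on $x_1$ and play $a=t$. A spectator without controls estimates an effect of $1$, always plays $a=1$, and loses $c(1-\gamma)$.

*Example 2.1: A parenting fashion*

One third of families are affluent. Among them, one third have $(t,y)=(1,1)$ and the rest have $(t,y)=(0,\frac25)$. All other families have $(t,y)=(0,0)$. Thus $\gamma=\frac19$. Type 1 is rare and conditions on affluence. Type 2 has no controls.

Suppose type 1 adopts the style $a=1$ whenever he is affluent, and type 2 always adopts it. An affluent type 1 compares affluent adopters, whose mean outcome is $\frac35$, with the occasional affluent non-adopter, whose outcome is $\frac25$. Type 2 compares all adopters, whose mean outcome is about $\frac15$, with non-adopters. The latter are non-affluent parents of type 1, whose outcome is $0$. Both estimates are about $\frac15$, so this behavior is an equilibrium for $c<\frac15$. The loss approaches $\frac8{45}$, whereas $\gamma(1-\gamma)=\frac8{81}$.

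*Comment: Trembles*

The condition $u_i+d_i\le1$ says that preferring an action does not make one less likely to take it. Best replies satisfy it automatically, so it only restricts trembles. It is not explicit in Spiegler's definition, but even the bound $\gamma(1-\gamma)$ needs such a restriction. Consider one type without controls, and let $y=1-t$. If he always played $1$ and trembled mainly when $t=1$, he would estimate an effect of $1-\gamma$. His loss could then approach $(1-\gamma)^2$.

In all my constructions, a DM who intends $a\neq t$ trembles with probability $\varepsilon$, and one who intends $a=t$ trembles with probability $\varepsilon^2$. Types that a construction does not use receive zero weight and best-reply, along a convergent subsequence.

## 3 Analysis

### 3.1 Nested Controls

Suppose that $C_1\supsetneq C_2\supsetneq\dots\supsetneq C_n\ne\emptyset$. I consider two specifications of the sets $D_i$. Each comes with an increasing function $\kappa$ and its inverse $\bar c$.

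| Specification | $D_i$ | $\kappa(c)$ | $\bar c(g)$ |
|---|---|---|---|
| Pure conditioning | $C_i$ | $\left(1+\frac{1-c}{nc}\right)^{-n}$ | $\frac{1}{1+n(g^{-1/n}-1)}$ |
| Common adjustment | $C_i\cup\{K\}$, where $K\notin C_1$ | $c^n$ | $g^{1/n}$ |

**Proposition 1.** *Under either specification:*

*(i) Every equilibrium satisfies*

$$
\Pr(t=a=j)\ \ge\ \kappa(c)\Pr(a=j),\qquad j=0,1.\tag{4}
$$

*(ii) Conversely, given $c$, every joint distribution of $(t,a)$ that satisfies (4) is a limit of equilibrium distributions, as $p$ and $\lambda$ vary.*

*(iii) $W(\gamma)=\max_{0<g\le\gamma}(1-g)\,\bar c(g)$.*

The proof uses three lemmas. To *overwrite* a binary variable $b$ with probabilities $(r,s)$ is to replace it by $1$ with probability $r$, replace it by $0$ with probability $s$, and keep it otherwise.

**Lemma 1.** *Suppose that on an event $H$, the variable $a$ is obtained by overwriting $b$ with constant probabilities $r,s>0$, independently of $(b,y)$. Then $\delta(a\mid H)=\pi\,\delta(b\mid H)$ for some $\pi\in[0,1]$. Moreover,*

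$$
|\delta(a\mid H)|\le\Pr(b=1\mid a=1,H),\tag{5}
$$

$$
|\delta(a\mid H)|\le\Pr(a=b\mid H).\tag{6}
$$

**Proof.** Condition on $H$ throughout. If $b$ is constant, then $a$ is independent of $y$ and the claims are immediate. Otherwise, since $a\perp y\mid b$, we have $E(y\mid a)=E(y\mid b=0)+\Pr(b=1\mid a)\,\delta(b\mid H)$. The identity therefore holds with

$$
\pi=\Pr(b=1\mid a=1)-\Pr(b=1\mid a=0).
$$

This is nonnegative because $1-s\ge r$. Since $|\delta(b\mid H)|\le1$, we obtain (5). Finally,

$$
\pi=1-\Pr(b=0\mid a=1)-\Pr(b=1\mid a=0)\le1-\Pr(a\ne b),
$$

which gives (6). ∎

Formula (1) splits each type into always-takers, never-takers and compliers with respect to $t$, in the language of Angrist et al. (1996). The next lemma introduces the non-compliers one group at a time.

Assume all weights are positive, and let $N_1,\dots,N_L$ be an ordered partition of $N$. Define the following functions of the state:

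$$
U_\ell=\sum_{i\in N_\ell}\lambda_iu_i,\qquad V_\ell=\sum_{i\in N_\ell}\lambda_id_i,\qquad Z_\ell=1-\sum_{k>\ell}(U_k+V_k).
$$

Note that $Z_\ell\ge\lambda(N_\ell)>0$ for $\ell\geq1$. Let $a_0=t$. Given $\omega$, obtain $a_\ell$ by overwriting $a_{\ell-1}$ with probabilities

$$
(r_\ell,s_\ell)=(U_\ell/Z_\ell,\ V_\ell/Z_\ell),
$$

independently across steps. Call $a_0,\dots,a_L$ the *revision sequence*.

**Lemma 2.** *The pair $(\omega,a_L)$ has the same distribution as $(\omega,a)$. Given $\omega$, the variable $a_L$ is obtained by overwriting $a_\ell$ with probabilities $\big(\sum_{k>\ell}U_k,\ \sum_{k>\ell}V_k\big)$.*

**Proof.** Since $1-r_k-s_k=Z_{k-1}/Z_k$ and $Z_L=1$, the probability that no replacement occurs after step $k$ is $Z_k$. Hence the last replacement occurs at step $k$ and writes $1$ with probability $r_kZ_k=U_k$. Likewise, it occurs at step $k$ and writes $0$ with probability $V_k$. This proves the second claim. Taking $\ell=0$ yields (1). ∎

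From now on I identify $a$ with $a_L$. The third lemma generalizes Example 2.1. It is stated broadly enough to serve in Section 3.2 as well.

**Lemma 3.** *Suppose types $1,\dots,L$ satisfy $C_1\supseteq\dots\supseteq C_L$, and $C_\ell\not\subseteq D_{\ell+1}$ for $\ell<L$. Let $g\in(0,1)$. Assume one of the following:*

*(a) $c<1/(1+L(g^{-1/L}-1))$;*

*(b) $c<g^{1/L}$, and $D_\ell=C_\ell\cup\{K\}$ for all $\ell$, where $K\notin C_1$.*

*Then there is an environment with $p(t=1)=g$ such that, for weights $\lambda_\ell\propto\eta^{L-\ell}$ and all small $\eta>0$, type $L$ always plays $a=1$ in some equilibrium.*

**Proof.** Let $\rho=g^{-1/L}$. Divide the states into blocks $B_0,\dots,B_L$, such that $F_\ell=B_0\cup\dots\cup B_\ell$ has probability $g\rho^\ell$. Set $t=1$ on $B_0$ and $t=0$ elsewhere.

For each $\ell<L$, select a variable with index in $C_\ell\setminus D_{\ell+1}$ and call it $z_\ell$. Type $\ell$ conditions on $z_j$ if and only if $j\ge\ell$, so these variables are distinct. He does not control for $z_{\ell-1}$.

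On $B_0$ and $B_1$, let all the $z_j$ equal $0$. On $B_\ell$ for $\ell\ge2$, let $z_{\ell-1}=1$, let $z_j=0$ for $j\ge\ell$, and let $z_1,\dots,z_{\ell-2}$ be independent fair bits. Covariates that are not mentioned are constant. Then $F_\ell$ is an $\ell$-cell, and every other $\ell$-cell lies within a single block.

Let type $\ell$ play $1$ on $F_\ell$ and play $t$ elsewhere. Take $\varepsilon\to0$ and then $\eta\to0$. Since $\lambda_L\to1$, the probability of $a=1$ tends to one in every state.

Within $F_\ell$, observations of $a=0$ come predominantly from $B_\ell$. For $\ell=1$, this is because $a=0$ has probability $\varepsilon$ on $B_1$ and $\varepsilon^2$ on $B_0$. For $\ell\ge2$, it is because the probability of $a=0$ on $B_k$ tends to $\sum_{i<k}\lambda_i$ as $\varepsilon\to0$. Consequently, every $D_\ell$-cell $H\subseteq F_\ell$ that meets $B_\ell$ satisfies

$$
\delta(a\mid H)\ \longrightarrow\ E(y\mid H)-E(y\mid H\cap B_\ell).\tag{7}
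$$

*Case (a).* Let $c'=1/(1+L(\rho-1))$. Set $y=1$ on $B_0$, and $y=y_\ell=(L-\ell)(\rho-1)c'\in[0,1]$ on $B_\ell$ for $\ell\geq1$. We have

$$
\rho E(y\mid F_\ell)=E(y\mid F_{\ell-1})+(\rho-1)y_\ell,
$$

so by induction $E(y\mid F_\ell)=1-\ell(\rho-1)c'=y_\ell+c'$. Every $D_\ell$-cell in $F_\ell$ meets $B_\ell$, because $z_1,\dots,z_{\ell-2}$ have full support there. Averaging (7) gives $\Delta_\ell\to c'>c$ on $F_\ell$. On any other $\ell$-cell, $y$ is constant and $\Delta_\ell=0$.

*Case (b).* Set $(y,x_K)=(1,0)$ on $B_0$. On $B_\ell$ for $\ell\geq1$, set $(y,x_K)=(1,\ell)$ with probability $1-\nu$. With probability $\nu$, set $y=0$ and draw $x_K$ uniformly from $\{0,\dots,\ell-1\}$.

For $k<\ell$, the cell $H=F_\ell\cap\{x_K=k\}$ meets $B_\ell$, and $y=0$ on the intersection. Also $E(y\mid H)\to1$ as $\nu\to0$, so the limit in (7) tends to $1$. For $k=\ell$, the outcome is constant on the cell. Hence the limit of $\Delta_\ell$ on $F_\ell$ tends to $p(F_{\ell-1}\mid F_\ell)=g^{1/L}>c$. Fix $\nu$ small enough that all these limits exceed $c$. On any other $\ell$-cell, $x_K$ determines $y$, so $\Delta_\ell=0$.

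In both cases, for every small $\eta$, the intended actions are strict best replies for all small $\varepsilon$. ∎

**Proof of Proposition 1.** *Part (i).* Discard types with zero weight, which can only increase $\kappa$. Fix an $\varepsilon$-equilibrium, and form the revision sequence with $N_\ell=\{\ell\}$. On an $\ell$-cell, the probabilities $r_k,s_k$ are constant for all $k\ge\ell$. Also, $r_\ell\le u_\ell$.

Let $\phi_0\equiv1$. For $\ell\ge1$ and $m\in[0,1]$, define

$$
\phi_\ell(m)=
\begin{cases}
\left(1+\dfrac{1-\max\{m,c\}}{\ell c}\right)^{-\ell}&\text{under pure conditioning,}\\[2mm]
c^\ell&\text{under common adjustment.}
\end{cases}
$$

Each $\phi_\ell$ is convex, $\phi_\ell\le\phi_{\ell-1}\le1$, and $\phi_n\ge\kappa(c)$. For an event $A$, let

$$
\Phi_\ell(A)=\Pr(A)\,\phi_\ell\big(E(y\mid A)\big),
$$

with $\Phi_\ell(A)=0$ if $A$ is null. By convexity, $\Phi_\ell$ is subadditive over disjoint events. I claim that every $\ell$-cell $H$ satisfies

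$$
\Phi_\ell(\{a_\ell=1\}\cap H)\ \le\ \Pr(t=1,a_\ell=1,H)+\ell\varepsilon\Pr(H).\tag{8}
$$

For $\ell=0$, this holds for every event $H$. Suppose it holds for $\ell-1$, and fix an $\ell$-cell $H$. If $\ell\geq2$, then $H$ is a union of $(\ell-1)$-cells, so subadditivity extends the inequality for $\ell-1$ to $H$. Divide those who play $1$ after step $\ell$ into incumbents and joiners:

$$
I=\{a_{\ell-1}=1,\ a_\ell=1\}\cap H,\qquad J=\{a_{\ell-1}=0,\ a_\ell=1\}\cap H.
$$

The event $I$ retains the same fraction $1-s_\ell$ of $\{a_{\ell-1}=1\}$ in every state of $H$. Therefore

$$
\Phi_{\ell-1}(I)\le\Pr(t=1,I)+(\ell-1)\varepsilon\Pr(H),
$$

and it suffices to prove

$$
\Phi_\ell(I\cup J)\le\Phi_{\ell-1}(I)+\varepsilon\Pr(H).\tag{9}
$$

If $\Delta_\ell<c$ on $H$, then (3) gives $\Pr(J)\le\varepsilon\Pr(H)$, and (9) follows from subadditivity. Assume from now on that $\Delta_\ell\ge c$ on $H$.

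*Pure conditioning.* Here $\Delta_\ell=\delta(a\mid H)$. Lemmas 1 and 2 imply $\delta(a_\ell\mid H)\ge c$ and $\delta(a_{\ell-1}\mid H)\ge c$. Denote

$$
m=E(y\mid I),\qquad m_0=E(y\mid J),\qquad m'=E(y\mid I\cup J),\qquad \rho=\frac{\Pr(I\cup J)}{\Pr(I)}.
$$

The numbers $m$ and $m_0$ are also the mean outcomes on $H$ given $a_{\ell-1}=1$ and $a_{\ell-1}=0$, respectively. Thus $m>m_0$. The mean $E(y\mid a_\ell=0,H)$ is an average of the two, so it is at least $m_0$. It follows that $m'\ge m_0+c\ge c$. Since $\rho m'=m+(\rho-1)m_0$,

$$
m-m'=(\rho-1)(m'-m_0)\ \ge\ (\rho-1)c.\tag{10}
$$

In particular, $m\ge m'\ge c$.

For $\ell=1$, (10) gives $\rho\le1+(1-m')/c=1/\phi_1(m')$. For $\ell\ge2$, consider the number $\rho$ together with $\ell-1$ copies of $1+(1-m)/((\ell-1)c)$. By (10), these $\ell$ numbers sum to at most $\ell+(1-m')/c$. The inequality of arithmetic and geometric means gives

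$$
\frac{\rho}{\phi_{\ell-1}(m)}\le\left(1+\frac{1-m'}{\ell c}\right)^{\ell}=\frac1{\phi_\ell(m')}.
$$

In either case, $\Phi_\ell(I\cup J)\le\Phi_{\ell-1}(I)$.

*Common adjustment.* Let $H'\subseteq H$ be a $D_\ell$-cell. By Lemmas 1 and 2,

$$
|\delta(a\mid H')|\le|\delta(a_\ell\mid H')|\le\Pr(a_{\ell-1}=1\mid a_\ell=1,H')=h\big(\Pr(a_{\ell-1}=1\mid H')\big),
$$

where

$$
h(q)=\frac{(1-s_\ell)q}{r_\ell+(1-r_\ell-s_\ell)q}.
$$

The function $h$ is concave, and it is the same for all $H'\subseteq H$. By (2) and Jensen's inequality,

$$
c\le h\big(\Pr(a_{\ell-1}=1\mid H)\big)=\frac{\Pr(I)}{\Pr(I\cup J)}.
$$

Once again, $\Phi_\ell(I\cup J)\le\Phi_{\ell-1}(I)$.

This establishes (8). Summing over $n$-cells yields $\kappa(c)\Pr(a=1)\le\Pr(t=a=1)+n\varepsilon$. Letting $\varepsilon\to0$ gives (4) for $j=1$. The mirror image gives it for $j=0$.

*Part (ii).* Describe a joint distribution by $q=\Pr(a=1)$ and $g_j=\Pr(t=j\mid a=j)$. By approximation, we may assume $g_0,g_1\in(\kappa(c),1)$. With probability $q$, use the environment of Lemma 3 with $g=g_1$. With probability $1-q$, use the mirror image of that environment with $g=g_0$. Let a variable in $C_n$, which Lemma 3 leaves unused, record which environment is in force.

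Every type conditions on this variable, so the equilibrium conditions can be checked separately in the two environments. As $\eta\to0$, the equilibrium distribution of $(t,a)$ converges to the desired one.

*Part (iii).* Given $g\le\gamma$, use the preceding construction with $g_0=g_1=g$, and choose $q$ such that $qg+(1-q)(1-g)=\gamma$. The error probability approaches $1-g$, and $c$ can approach $\bar c(g)$. This proves the lower bound.

For the upper bound, fix an equilibrium. Write $\kappa=\kappa(c)$ and $e=\Pr(a\ne t)$. By (4), $e\le1-\kappa$. If $\kappa\le\gamma$, then the loss is at most $(1-\kappa)\bar c(\kappa)$, as required.

Suppose $\kappa>\gamma$. The ratio $g/\bar c(g)$ equals $ng^{1-1/n}-(n-1)g$ or $g^{1-1/n}$, depending on the specification. Both are nondecreasing on $(0,1]$. Hence $c\le\kappa\,\bar c(\gamma)/\gamma$, and it suffices to show that $\kappa e\le\gamma(1-\gamma)$.

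If $\kappa\ge1-\gamma$, this follows from $e\le1-\kappa$. If $\gamma<\kappa<1-\gamma$, then (4) gives

$$
\kappa e\le(1-\kappa)\Pr(t=1,a=1)+\kappa\Pr(t=1,a=0)\le(1-\gamma)\gamma.\qquad∎
$$

*Why the error stops spreading*

Inequality (10) contains the economics of the result. An action attracts imitators only if those who take it outperform the others by $c$. Each imitator therefore comes from a pool whose mean outcome is at least $c$ below that of the group he joins. Enlarging the group by a factor $\rho$ lowers its mean outcome by at least $(\rho-1)c$. This mean starts no higher than $1$, and recruitment cannot push it below $c$.

A single type spends this budget of $1-c$ in one step. Several types spend it in installments, each of which enlarges the base for the next. This is why $1/\kappa$ is a compound-interest formula, with limit $\exp((1-c)/c)$.

*The role of $n$*

Under pure conditioning, $n=1$ gives $W(\gamma)=\gamma(1-\gamma)$. As $n\to\infty$, the expression $(1-g)\bar c(g)$ increases to $(1-g)/(1+\ln(1/g))$. The maximum of this function is the root in $(0,1)$ of $1/v+\ln v=2$, approximately $0.3178$. Some values of $W$ follow.

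| | $n=1$ | $n=2$ | $n=10$ | $n\to\infty$ |
|---|---|---|---|---|
| Pure conditioning, $\gamma=0.01$ | 0.010 | 0.052 | 0.145 | 0.177 |
| Pure conditioning, $\gamma=0.5$ | 0.250 | 0.278 | 0.309 | 0.318 |
| Common adjustment, $\gamma=0.01$ | 0.010 | 0.099 | 0.625 | 1 |
| Common adjustment, $\gamma=0.5$ | 0.250 | 0.385 | 0.715 | 1 |

The upper bounds did not use $C_n\ne\emptyset$. The bound with $\kappa=c^n$ did not use the form of the sets $D_i$ either. Thus, one common adjustment variable is as harmful as any collection of them.

*The role of the second reversed arrow*

In case (b) of Lemma 3, $x_K$ is drawn as a function of the block and the outcome. It is a consequence of $y$, which the DM treats as a cause that his action does not affect. This is the kind of error studied by Spiegler (2022). Adjusting for $x_K$ leads the DM to compare adopters with a tiny, unlucky subset of non-adopters. The imitators can then have excellent outcomes, and their arrival no longer drags down the adopters' mean.

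### 3.2 Arbitrary Controls

Say that type $i$ is *exposed* to type $j$, written $i\rightarrow j$, if $C_j\not\subseteq D_i$. When the exposure graph is acyclic, its *depth* $L$ is the largest number of types on a directed path. Call the type space *monotone* if $i\rightarrow j$ implies $C_i\subseteq C_j$. Such an inclusion must be strict, so monotone spaces are acyclic.

**Proposition 2.** *For every type space and every $\gamma\in(0,\frac12]$:*

*(i) If the space is monotone, then $\dfrac{1-\gamma}{L}\,\gamma^{1/L}\le W(\gamma)\le3n\,\gamma^{1/L}$.*

*(ii) If it is acyclic but not monotone, then $W(\gamma)\ge\frac14$.*

*(iii) If it has a cycle, then $W(\gamma)=1$.*

*Moreover, in cases (i) and (ii), every equilibrium satisfies*

$$
\Pr(a\ne t)^2\le1-\left(\frac{c}{2-c}\right)^{L},\tag{11}
$$

*and consequently*

$$
W(\gamma)\le1-\frac{\ln(L+1)}{6L}.\tag{12}
$$

**Proof.** For the upper bounds, discard types with zero weight. This preserves acyclicity and monotonicity. It can only reduce $n$ and $L$, which strengthens (11) and the upper bound in (i). In Steps 1 and 2, fix an $\varepsilon$-equilibrium.

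*Step 1: The bounds (11) and (12).* Let $N_\ell$ consist of the types for which the longest path starting at that type contains $\ell$ types. Form the revision sequence, and define

$$
Q_\ell(\omega)=\Pr(a\ne a_\ell\mid\omega),\qquad\Gamma_\ell=E(1-Q_\ell^2).
$$

A type $i\in N_\ell$ is not exposed to any type in $N_\ell\cup\dots\cup N_L$. By Lemma 2, on each $D_i$-cell, $a$ is obtained by overwriting $a_{\ell-1}$ with constant probabilities. Thus (6) gives

$$
|\Delta_i|\le1-E(Q_{\ell-1}\mid x_{C_i}).
$$

By (3), each $i$-cell satisfies either $E(Q_{\ell-1}\mid x_{C_i})\le1-c$ or $u_i+d_i\le2\varepsilon$. Hence

$$
E\big[(u_i+d_i)\big(Q_{\ell-1}-(1-c)\big)\big]\le2\varepsilon.
$$

Let $v_\ell$ be the $\lambda$-weighted average of $u_i+d_i$ over $N_\ell$. Then $r_\ell+s_\ell\le v_\ell\le1$. Average the last display over $N_\ell$, and use the identity $Q-(1-c)=cQ-(1-c)(1-Q)$. We obtain

$$
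c\,E(v_\ell Q_{\ell-1})\le(1-c)E(1-Q_{\ell-1})+2\varepsilon\le(1-c)\Gamma_{\ell-1}+2\varepsilon.
$$

Next, $Q_{\ell-1}-Q_\ell\le\Pr(a_\ell\ne a_{\ell-1}\mid\omega)\le v_\ell$. Therefore

$$
Q_{\ell-1}^2-Q_\ell^2\le2Q_{\ell-1}(Q_{\ell-1}-Q_\ell)\le2v_\ell Q_{\ell-1}.
$$

Taking expectations and combining the two displays,

$$
\Gamma_\ell\le\frac{2-c}{c}\,\Gamma_{\ell-1}+\frac{4\varepsilon}{c}.
$$

We have $\Gamma_L=1$, and $\Gamma_0\le1-\Pr(a\ne t)^2$ by Jensen's inequality. Iterating and letting $\varepsilon\to0$ proves (11).

For (12), let $\tau=\ln(L+1)/(6L)$. If $c\le1-\tau$, there is nothing to prove. Otherwise $1-c<\tau<\frac12$, and in this range $c/(2-c)\ge\exp(-3(1-c))$. Thus $(c/(2-c))^L\ge(L+1)^{-1/2}$, and (11) yields

$$
\Pr(a\ne t)\le1-\tfrac12(L+1)^{-1/2}\le1-\tau.
$$

The last inequality holds because $\sqrt{L+1}\,\ln(L+1)\le L+1\le3L$.

*Step 2: Part (i).* For the lower bound, apply Lemma 3(a) with $g=\gamma$ to the types on a longest path, labeled $L\rightarrow\dots\rightarrow1$. The loss approaches $(1-\gamma)/(1+L(\gamma^{-1/L}-1))$, which is at least $(1-\gamma)\gamma^{1/L}/L$.

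For the upper bound, let $S_j=\{k:j\rightarrow k\}$. Let $\bar u_j$ be the $\lambda$-weighted average of $u_k$ over $S_j$. Averages and maxima over the empty set are taken to be zero.

Form the revision sequence for the partition $(S_j,N\setminus S_j)$, and let $b$ be the result of its first step. If $S_j$ is empty, use the one-block partition and let $b=t$. In either case, $\Pr(b=1\mid\omega)\le t+\bar u_j$. On each $D_j$-cell, $a$ is obtained by overwriting $b$ with constant probabilities. By (5),

$$
\Pr(a=1\mid x_{D_j})\,|\delta(a\mid x_{D_j})|\le E(t+\bar u_j\mid x_{D_j}).\tag{13}
$$

Now fix a type $i$ and an $i$-cell $H$ on which $u_i>\varepsilon$. Let $\mu$ be the value of $\lambda_iu_i$ on $H$, and let $g=p(t=1\mid H)$. By (1), $\Pr(a=1\mid\omega)\ge\mu$ throughout $H$.

Suppose $j=i$ or $j$ is reachable from $i$. By monotonicity, $H$ is a union of $j$-cells. Let $P_j=\Pr(\Delta_j\ge c\mid H)$. By (3), $E(u_j\mid H)\le\varepsilon+P_j$. Averaging (13) over $H$ gives

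$$
c\mu P_j\le g+\varepsilon+\max_{k\in S_j}P_k.
$$

Start from $P_i=1$ and iterate. Paths contain at most $L$ types, and $c\mu\le1$, so

$$
1\le(g+\varepsilon)\sum_{m=1}^L(c\mu)^{-m}\le L(g+\varepsilon)(c\mu)^{-L}.
$$

Thus $c\mu\le(L(g+\varepsilon))^{1/L}$. Averaging over all $i$-cells and using Jensen's inequality,

$$
c\lambda_iE(u_i)\le\varepsilon+(L(\gamma+\varepsilon))^{1/L}.
$$

Errors at $t=1$ cost at most $\gamma$ in total. The equilibrium loss is therefore at most $\gamma+n(L\gamma)^{1/L}\le3n\gamma^{1/L}$.

*Step 3: Part (ii).* Take $i\rightarrow j$ with $C_i\not\subseteq C_j$. Select a variable $z_1$ with index in $C_i\setminus C_j$, and a variable $z_2$ with index in $C_j\setminus D_i$. Acyclicity implies $C_i\subseteq D_j$. Thus type $i$ conditions on $z_1$ and ignores $z_2$, whereas type $j$ conditions on $z_2$ and adjusts for $z_1$.

Let $\lambda_j=\eta^3$ and $\lambda_i=1-\eta^3$. Type $i$ plays $1$ when $z_1=1$, type $j$ plays $1$ when $z_2=1$, and both play $t$ otherwise. The environment has five states. The last column of the table shows the resulting behavior as $\varepsilon\to0$.

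| State | Probability, up to normalization | $t$ | $z_1$ | $z_2$ | $y$ | $\Pr(a=1\mid\omega)$ |
|---|---|---|---|---|---|---|
| 1 | $1$ | 0 | 1 | 1 | 1 | $1$ |
| 2 | $\eta$ | 0 | 1 | 0 | 0 | $1-\eta^3$ |
| 3 | $1$ | 0 | 0 | 1 | 0 | $\eta^3$ |
| 4 | $\eta^2$ | 1 | 0 | 1 | 1 | $1$ |
| 5 | $\eta$ | 1 | 0 | 0 | 0 | $1$ |

Take $\varepsilon\to0$ and then $\eta\to0$. There are four estimates to check.

- Given $z_1=1$, action $1$ comes mostly from state 1 and action $0$ from state 2. So $\Delta_i\to1$.
- Given $z_1=0$, action $1$ comes mostly from state 5 and action $0$ from state 3. So $\Delta_i\to0$.
- Given $z_2=0$, the outcome is constant. So $\Delta_j=0$.
- Given $z_2=1$, type $j$ averages over two cells of nearly equal probability. In state 1 the outcome is constant. In the cell consisting of states 3 and 4, action $1$ comes mostly from state 4 and action $0$ from state 3. So $\Delta_j\to\frac12$.

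For any $c<\frac12$ and small $\eta$, this is an equilibrium. Its error probability tends to $\frac12$, while $p(t=1)\to0$. To obtain $p(t=1)=\gamma$, mix this environment with its mirror image, and append to both $z_1$ and $z_2$ a label that identifies the copy. The loss can be made arbitrarily close to $\frac14$.

*Step 4: Part (iii).* This step extends Spiegler's (2025) construction to cycles of any length. Take a shortest cycle $1\rightarrow2\rightarrow\dots\rightarrow m\rightarrow1$, and give its types equal weights. For each $j$, select a variable $z_j$ with index in $C_j\setminus D_{j-1}$, reading subscripts modulo $m$. If a type $i$ on the cycle conditions on $z_j$, then $j-1\rightarrow i$, and minimality forces $i=j$. Thus the $z_j$ are distinct. Among them, type $i$ conditions only on $z_i$, and he does not control for $z_{i+1}$.

Let $t=0$. With probability $1-\eta$, all the $z_j$ equal $1$ and $y=1$. Otherwise, one uniformly chosen $z_j$ equals $0$, the others equal $1$, and $y=0$. Let type $i$ play $1$ when $z_i=1$, and play $t$ otherwise.

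When $z_i=0$, the outcome is constant and $\Delta_i=0$. The $D_i$-cell that contains the all-ones state also contains the state with $z_{i+1}=0$. As $\varepsilon\to0$, action $0$ keeps positive probability in this cell, and it occurs only with $y=0$. Hence $\Delta_i\to1$ on $\{z_i=1\}$ as $\eta\to0$. This gives an equilibrium for any $c<1$ and small $\eta$, with error probability at least $1-\eta$. Mixing with a labeled mirror image, as in Step 3, produces any $\gamma$. ∎

*The role of $L$*

The depth counts how many times an error can be passed on as evidence. In monotone spaces, it determines the exponent $1/L$. In general acyclic spaces, it limits the loss however many types there are. The order $(\ln L)/L$ in (12) is the best possible. The common-adjustment space of Proposition 1 has depth $L=n$, and choosing $g=1/(L+1)$ gives

$$
W(\tfrac12)\ge1-\frac{1+\ln(L+1)}{L}.
$$

*The role of rare types*

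Part (ii) relies on a type that is rarer than the minority preference. For a fixed population, acyclicity is enough to make the loss vanish with $\gamma$. Indeed, (13) does not require monotonicity. Combining it with $\Pr(a=1\mid\omega)\ge\lambda_ju_j$ and (3) gives

$$
c\lambda_jE(u_j)\le\gamma+\varepsilon+\max_{k\in S_j}E(u_k).
$$

Let $\underline\lambda$ be the smallest positive weight. Iterating, we find that in equilibrium $E(u_j)\le\min\{1,\,L\gamma/(c\underline\lambda)^L\}$ for every type with positive weight. The loss is therefore at most $\gamma+(L\gamma)^{1/L}/\underline\lambda$.

In particular, together with Step 4, this shows that at $\gamma=0$ the loss is always zero if and only if the exposure graph is acyclic. Propositions 1 and 2 in the arXiv version of Spiegler (2025) place this boundary at a condition equivalent to transitivity of $\rightarrow$. That condition is sufficient but not necessary. For example, take $C_i=\{i\}$ with $D_1=\{1,2,3\}$, $D_2=\{2,3\}$ and $D_3=\{1,3\}$. The exposure graph is the non-transitive path $3\rightarrow2\rightarrow1$.

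## 4 Two Variations

So far, the action has affected neither the outcome nor the controls. I now relax each assumption in turn.

### 4.1 Actions that Affect the Outcome

Let the observed outcome be $y+\beta a$, where $|\beta|<c$. The rational action is still $a=t$, and every estimate shifts by $\beta$. Keep the notation $\Delta_i$ for the spurious part of the estimate. Wrongly playing $1$ now costs $c_1=c-\beta$ and requires $\Delta_i\ge c_1$. Wrongly playing $0$ costs $c_0=c+\beta$ and requires $\Delta_i\le-c_0$.

The proof of (4) for action $j$ used only the threshold for wrongly playing $j$. Therefore

$$
\Pr(t=a=j)\ge\kappa(c_j)\Pr(a=j)
$$

whenever $c_j<1$. If $c_j\ge1$, that error never occurs, because full support implies $|\Delta_i|<1$. Conditional on either action, the expected loss is thus at most $\max_g(1-g)\bar c(g)$. In particular, the bound $0.318$ for pure conditioning survives a constant causal effect.

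### 4.2 Actions that Affect a Control

In Spiegler (2022), the variable that the DM mistakes for a cause also responds to his action. In his quadratic-normal model, this response can cancel the error completely. In a general environment it can have the opposite effect.

Let $t=0$, and let $y\in\{0,1\}$ with $p(y=1)=1-\eta$. There is one type. He conditions on nothing, and adjusts for $w=\mathbf 1[a=y]$. Under any full-support strategy, $\delta(a\mid w=1)=1$ and $\delta(a\mid w=0)=-1$. If he plays $a=1$ with probability tending to one, his estimate tends to $1-2\eta$. Always taking the wrong action is then an equilibrium for any $c<1-2\eta$.

Hence no distribution-free protection is possible once controls may respond to the action, even with a single type and homogeneous preferences.

## 5 Conclusion

The protection that actors enjoy relative to spectators is not an artifact of normal distributions or of independence assumptions. In the binary-action model, it holds in every environment exactly when the exposure graph is acyclic. Its strength depends on how errors are passed between types. With nested conditioning, imitation dilutes the evidence for an action quickly enough to keep the loss below $0.318$. Adjusting for a consequence of the outcome weakens this dilution, and the worst case approaches that of a spectator as types are added.

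These are worst-case results, and the extremal examples use very unequal population shares. They also rely on two actions and a common cost of departing from one's preference. I have not determined the bounds for larger action sets, or the exact value of $W$ for general acyclic type spaces.

## References

Angrist, J., G. Imbens and D. Rubin (1996), "Identification of Causal Effects Using Instrumental Variables," *Journal of the American Statistical Association* 91, 444–455.

Eliaz, K., R. Spiegler and Y. Weiss (2021), "Cheating with Models," *American Economic Review: Insights* 3, 417–434.

Esponda, I. (2008), "Behavioral Equilibrium in Economies with Adverse Selection," *American Economic Review* 98, 1269–1291.

Esponda, I. and D. Pouzo (2016), "Berk–Nash Equilibrium: A Framework for Modeling Agents with Misspecified Models," *Econometrica* 84, 1093–1130.

Spiegler, R. (2016), "Bayesian Networks and Boundedly Rational Expectations," *Quarterly Journal of Economics* 131, 1243–1290.

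Spiegler, R. (2022), "On the Behavioral Consequences of Reverse Causality," *European Economic Review* 149, 104258. arXiv:2110.12218.

Spiegler, R. (2025), "Behavioural Causal Inference," *Review of Economic Studies*, doi:10.1093/restud/rdaf050. arXiv:2305.18916.
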